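\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ho}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\Cy}{\mathcal C}
\newcommand{\Tor}{\mathrm{Tor}^\nabla}
\newcommand{\Riem}{\mathrm{Riem}^\nabla}
\newcommand{\Hess}{\mathrm{Hess}^{\nabla}}
\newcommand{\HessH}{\mathrm{Hess}_{\mathcal H}^{\nabla,\mathrm{sym}}}
\DeclareMathOperator*{\avg}{avg}

\title{Sub-Laplacian Li--Yau inequalities with coefficient arbitrarily close to one on Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
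We prove that positive solutions of the horizontal heat equation on a Riemannian foliation satisfy
\[
|\nabla_\Ho\log u|^2\le(1+\varepsilon)\,\partial_t\log u+C\varepsilon^{-\gamma}(1+1/t)
\]
for every $0<\varepsilon\le1$. In step two this holds under exactly the hypotheses of the generalized curvature dimension inequality of Baudoin and Yang, and is derived from a reinforced form of that inequality. When curvature and torsion have bounded covariant derivatives, it holds in every step, together with a matrix inequality of Hamilton type. This covers all compact manifolds and all Carnot groups, where a Li--Yau inequality was known with some large coefficient in place of $1+\varepsilon$. The range of coefficients is optimal: on the Engel group the inequality fails for $\varepsilon=0$, and one must have $\gamma\ge1$. As applications, we obtain Harnack inequalities and Gaussian lower bounds with the sharp constant in the exponent.
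\end{abstract}

\section{Introduction}

On a complete Riemannian manifold with Ricci curvature bounded below, Li and Yau \cite{LY} showed that positive solutions of the heat equation satisfy
\begin{equation}\label{LY intro}
|\nabla\log u|^2\le\alpha\,\partial_t\log u+C_\alpha\Big(1+\frac1t\Big)
\end{equation}
for every $\alpha>1$. The coefficient $\alpha$ reappears in the factor $\exp(\alpha d^2/4t)$ of the Harnack inequality. It is the freedom to take $\alpha$ close to $1$ that lets \eqref{LY intro} capture the true Gaussian decay of the heat kernel.

The aim of this article is to obtain the same range $\alpha>1$ for horizontal Laplacians, whatever the step of the distribution and whether or not there are abnormal minimizers, and to show that this range cannot be enlarged.

\subsection{Geometric setting}

We work in the framework of Baudoin and Yang \cite{BY1}. A complete Riemannian manifold $(M,g)$ carries a foliation, and
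\[
TM=\Ho\oplus\V
\]
is the orthogonal splitting in which $\V$ is tangent to the leaves. The metric need not be bundle-like and the leaves need not be minimal. We consider two sets of hypotheses, stated in full in Section \ref{sec setup}:
\begin{itemize}
\item[(T)] five tensors built from the adapted connection are bounded, and $\Ho$ is uniformly generating in step two;
\item[(G$_s$)] the curvature and torsion are bounded with all their covariant derivatives, and $\Ho$ is uniformly generating in step $s$.
\end{itemize}
Neither involves the injectivity radius.

\subsection{Li--Yau inequalities beyond the Riemannian setting}

Theorem 3.10 of \cite{BY1} says that (T) implies, for all $\nu>0$ and with $\rho_2>0$,
\begin{equation}\label{CD intro}
\Gamma_2^\Ho(f)+\nu\Gamma_2^\V(f)\ge\frac1N(\Delta_\Ho f)^2+\Big(\rho_1-\frac\kappa\nu\Big)|\nabla_\Ho f|^2+(\rho_2-\rho_3\nu-\rho_4\nu^2)|\nabla_\V f|^2 .
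\end{equation}
Gradient and regularization estimates for the semigroup are deduced there, while Li--Yau estimates are left for later work. In higher step, \eqref{CD intro} cannot hold with $\rho_2>0$ \cite[Corollary 3.11]{BY1}.

Subelliptic Li--Yau estimates go back to Cao and Yau \cite{CY}, who treated step two on closed manifolds for $\alpha$ above a threshold. Their method was developed further in \cite{CCL,DRZ}. In the presence of transverse symmetries and for $\rho_1=0$, Baudoin and Garofalo \cite{BG} obtained $\alpha=1+3\kappa/(2\rho_2)$.

The closest work to ours is the recent paper \cite{BY2} of Baudoin and Yang. They show that on a Dirichlet space, \eqref{LY intro} holds for \emph{some} $\alpha$ if and only if volume doubling, the Poincar\'e inequality and the Cheng--Yau estimate hold at small scales. This applies to H\"ormander operators of any step on compact manifolds and Lie groups. The coefficient depends on the constants in those three conditions, and at that level of generality it cannot be brought close to $1$: for three half-planes glued along a line, they find that its optimal value is $4$.

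\subsection{Coefficients close to one}

Our first result (Theorem \ref{thm step two}) is that (T), with nothing added, implies
\begin{equation}\label{step two intro}
|\nabla_\Ho\log u|^2+|\nabla_\V\log u|\le(1+\varepsilon)\,\partial_t\log u+\frac{C}{\varepsilon^{10}}\Big(1+\frac1t\Big),\qquad0<\varepsilon\le1.
\end{equation}
To prove it we reinforce \eqref{CD intro} by a mixed Hessian term and apply the maximum principle twice. The test function contains a fractional power of the vertical gradient, an idea due to Cao and Yau.

Our main result (Theorem \ref{thm main}) removes the restriction on the step. Under (G$_s$), with $\gamma=6^s-1$,
\begin{align}
|\nabla_\Ho\log u|^2&\le(1+\varepsilon)\,\partial_t\log u+\frac C{\varepsilon^\gamma}\Big(1+\frac1t\Big),\label{main intro}\\
\HessH\log u&\ge-\Big[\varepsilon\,\partial_t\log u+\frac C{\varepsilon^\gamma}\Big(1+\frac1t\Big)\Big]g_\Ho .\label{matrix intro}
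\end{align}
The second inequality is a horizontal analogue of Hamilton's matrix estimate \cite{Ham}. On compact manifolds and Carnot groups, $1+1/t$ can be replaced by $1/t$.

The positivity of $\rho_2$ is replaced here by a descending induction on the length of brackets. Far from the diagonal, we look at $f=\log p_t(\cdot,y)$ on the scale $t/d$. If $f$ is almost constant along brackets of length greater than $k$, a Bochner type identity shows that it is almost convex along brackets of length $k$. For $k\ge2$ it also grows sublinearly along them, so it is almost constant along them too. At $k=1$ we are left with almost convexity, which gives \eqref{matrix intro}. This may be viewed as a local and quantitative form of Margulis' theorem \cite{Mar} that positive harmonic functions on nilpotent groups factor through the abelianization.

\subsection{Applications}

\begin{enumerate}
\item \textbf{Harnack inequality:} The parabolic Harnack inequality holds with Gaussian factor $\exp\big(\frac{(1+\varepsilon)d^2}{4(t_2-t_1)}\big)$, where $d$ is the Carnot--Carath\'eodory distance.
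\item \textbf{Gaussian lower bound:} Under (G$_s$), for $0<t\le1$,
\[
p_t(x,y)\ge\frac1{\mu(B(x,\sqrt t))}\exp\Big(-\frac{d(x,y)^2}{4t}-C\Big(1+\frac{d(x,y)^2}t\Big)^{1-6^{-s}}\Big).
\]
Lower bounds with exponent $d^2/(4-\varepsilon)t$ go back to Varopoulos \cite{Var}.
\item \textbf{The admissible coefficients:} On the Engel group, \eqref{LY intro} holds for every $\alpha>1$ and fails for $\alpha=1$. Moreover $C_{1+\varepsilon}\ge c/(\varepsilon\log(1/\varepsilon))$ for small $\varepsilon$.
\end{enumerate}
Thus a negative power of $\varepsilon$ is unavoidable in \eqref{main intro}. We do not claim that the exponents $10$ and $6^s-1$ are the best ones.

\subsection{Structure of the paper}

Section 2 states the hypotheses and the classical subelliptic estimates that we use. Section 3 treats step two and Section 4 treats arbitrary step; they are independent. Section 5 contains the applications, and Section 6 an extension to general H\"ormander operators.

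\medskip\noindent\textbf{Notations:}
\begin{itemize}
\item Unless otherwise indicated, $c,C>0$ depend only on the dimensions and on the constants in the hypothesis in force. They may change from line to line.
\item For a word $I=(i_1,\dots,i_k)$ we set $|I|=k$, $X^I=X_{i_1}\cdots X_{i_k}$ and $X_I=[X_{i_1},[\dots,X_{i_k}]]$.
\item $\avg_B\varphi$ is the mean value of $\varphi$ on $B$.
\end{itemize}

\section{Preliminaries}

\subsection{Setup and assumptions}\label{sec setup}

Let $(M,g)$ be connected and complete, with volume measure $\mu$, and let $n,m$ be the ranks of $\Ho,\V$. We write $\Delta_\Ho=\mathrm{div}_\mu\nabla_\Ho$, and $P_t$, $p_t(x,y)$ for its semigroup and heat kernel. A \emph{positive solution} is a smooth $u>0$ on $M\times(0,T)$, $0<T\le\infty$, with $\partial_tu=\Delta_\Ho u$. The distance $d$ and the balls $B(x,r)$ are those of the Carnot--Carath\'eodory metric, and $V(x,r)=\mu(B(x,r))$.

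Let $\nabla$ be Hladky's connection \cite{Hla}, \cite[Section 2.3]{BY1}. It is metric and preserves $\Ho$ and $\V$, and $\Tor(X,Y)=-[X,Y]_\V$ for horizontal $X,Y$. Put $\Hess f(U,U')=\langle\nabla_U\nabla f,U'\rangle$, and let $\HessH f$ be the symmetric part of its restriction to $\Ho$. If $\mathrm H$ is the mean curvature field of the leaves, then
\begin{equation}\label{hess}
\begin{gathered}
\Hess f(U,U')-\Hess f(U',U)=\langle\Tor(U',U),\nabla f\rangle,\\
\Delta_\Ho f=\operatorname{tr}\HessH f-\mathrm Hf .
\end{gathered}
\end{equation}
The field $\mathrm H$ is horizontal and is a trace of the torsion. For a horizontal orthonormal frame $X_1,\dots,X_n$ and $U\in\V$, we use the notation of \cite{BY1}:
\[
(J_U,J_U)_\Ho=\sum_{i,j}\langle\Tor(X_i,X_j),U\rangle^2 .
\]
Also $\delta_\Ho\Tor=\sum_i(\nabla_{X_i}\Tor)(X_i,\cdot)$ and $\mathrm{Ric}^\nabla_\Ho=\sum_i\langle\Riem(\cdot,X_i)X_i,\cdot\rangle$.

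\medskip\noindent\textbf{Assumption (T).} The tensors $\Tor$, $\delta_\Ho\Tor$, $\mathrm H$, $\nabla^{\mathrm{sym}}\mathrm H$, $\mathrm{Ric}^\nabla_\Ho$ are bounded, and there is $K>0$ with $(J_U,J_U)_\Ho\ge K|U|^2$ for all $U\in\V$.

\medskip
A \emph{synchronous frame} at $x$ is obtained by parallel transport of an orthonormal basis of $\Ho_x$ along the $\nabla$-geodesics issued from $x$.

\medskip\noindent\textbf{Assumption (G$_s$).} For each $k\ge0$ the tensors $\nabla^k\Tor$ and $\nabla^k\Riem$ are bounded. There is $K>0$ such that, for every $x$ and every synchronous frame at $x$,
\[
\sum_{|I|\le s}\langle X_I(x),U\rangle^2\ge K|U|^2,\qquad U\in T_xM .
\]

\begin{example}[Compact manifolds]
If $M$ is compact and $\Ho$ is bracket generating, then (G$_s$) holds for some $s$ by continuity. Equiregularity is not required.
\end{example}

\begin{example}[Lie groups]
If $g$ and a bracket generating $\Ho$ are left invariant on a Lie group, then so is $\nabla$, and (G$_s$) holds with $s$ the step of $\Ho$. This includes every Carnot group, with $\Ho$ the first layer and $\V$ the sum of the others.
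\end{example}

\subsection{Normal charts and local estimates}\label{sec charts}

For the rest of Section 2 we assume (G$_s$). Fix $x\in M$ and let $\pi:T_xM\simeq\mathbb R^{n+m}\to M$ be the exponential map of $\nabla$. Transport an orthonormal basis adapted to the splitting along the geodesics $\tau\mapsto\pi(\tau z)$. The pull-backs $\vartheta,\omega$ of its coframe and connection form by $z\mapsto\pi(\tau z)$ vanish at $\tau=0$ and solve Cartan's equations
\[
\partial_\tau\vartheta=dz+\omega z+\Tor(z,\vartheta),\qquad\partial_\tau\omega=\Riem(z,\vartheta).
\]
The $z$-differential of the components of a tensor is expressed by that tensor, its covariant derivative, $\vartheta$ and $\omega$. So Gronwall's lemma and induction bound all derivatives of $\vartheta,\omega$ for $\tau,|z|\le1$, uniformly in $x$. Moreover $\vartheta=dz$ at $\tau=1$, $z=0$.

Hence $\pi$ is a local diffeomorphism on a Euclidean ball $\Omega$ whose radius does not depend on $x$. It need not be injective. We pull all structures back to $\Omega$ and call this the \emph{normal chart} at $x$. There
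\[
\Delta_\Ho=\sum_i(X_i^2+b_iX_i),
\]
where the synchronous frame $X_i$, the functions $b_i$ and the logarithm of the density of $\mu$ are bounded in $C^\infty$. After shrinking $\Omega$, the $X_I$ with $|I|\le s$ span uniformly. Let $\tilde d$ and $\tilde B$ denote the control distance and balls in $\Omega$.

We use the following classical facts, whose constants depend only on the bounds just listed. There is $r_0\in(0,1]$ such that, for $z\in\tilde B(0,r_0)$ and $0<r\le r_0$:
\begin{itemize}
\item[(L1)] There is an embedding $\Phi$ of the Euclidean unit ball into $\tilde B(z,r)$, with $\Phi(0)=z$, such that the fields $\Phi^*(r^{|I|}X_I)$, $|I|\le s$, are bounded in $C^\infty$ and span uniformly, and $\Phi^*\mu$ is comparable to $\mu(\tilde B(z,r))$ times Lebesgue measure. See \cite{NSW} and \cite[Chapter 2]{Str}.
\item[(L2)] If $|I|\le s$ and $|b|\le r^{|I|}$, then $\tilde d(z,e^{bX_I}z)\le Cr$. See \cite{NSW}.
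\item[(L3)] Doubling and the Poincar\'e inequality hold on these balls \cite{NSW,Jer}, hence so does the scale invariant parabolic Harnack inequality \cite{SC,Stu}. Consequently (see \cite{HS}), the Dirichlet heat kernel of $\tilde B(z,2r)$ at $(z,z')$ is at least $c/\mu(\tilde B(z,r))$ for $z'\in\tilde B(z,r)$ and times in $[r^2,2r^2]$.
\end{itemize}
H\"ormander's estimates \cite{Hor}, applied in the coordinates of (L1), give for solutions of the heat equation
\begin{equation}\label{interior}
|\partial_t^jX^Iu(z,t)|\le C_{j,I}\,r^{-2j-|I|}\sup_{\tilde B(z,r)\times(t-r^2,t+r^2)}|u| .
\end{equation}
In the same coordinates we can use the Gagliardo--Nirenberg inequality $\|\varphi\|_{C^k}\le C\|\varphi\|_{L^1}^\sigma\|\varphi\|_{C^l}^{1-\sigma}$, which holds for $0<\sigma<1$ and $l$ large. Thus, if $|r^{|I|}X^I\varphi|\le C_I$ on $\tilde B(z,r)$ for all words $I$, including the empty one, then
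\begin{equation}\label{interpolation}
|r^{|I|}X^I\varphi(z)|\le C_{I,\sigma}\Big(\avg_{\tilde B(z,r)}|\varphi|\Big)^\sigma,\qquad0<\sigma<1 .
\end{equation}

\subsection{The horizontal heat kernel}

Short horizontal curves from $x$ lift to $\Omega$, so $\pi(\tilde B(0,r))=B(x,r)$ for $r\le r_0$. The parabolic Harnack inequality therefore passes to the small balls of $M$. By \cite{SC,Stu}, $\mu$ is then uniformly doubling at bounded scales, volumes grow at most exponentially, $P_t1=1$, and
\begin{equation}\label{gaussian}
\frac{c}{V(x,\sqrt t)}e^{-Cd(x,y)^2/t}\le p_t(x,y)\le\frac C{V(x,\sqrt t)}e^{-cd(x,y)^2/t},\qquad0<t\le2 .
\end{equation}
Moreover, positive solutions satisfy
\begin{equation}\label{rough harnack}
u(x,t)\le Cu(y,t')e^{Cd(x,y)^2/(t'-t)},\qquad0<t'-t\le\min(t,1).
\end{equation}
We recall the proof of a standard consequence.

\begin{lemma}\label{representation}
A positive solution satisfies $u(\cdot,t)=P_{t-t_0}u(\cdot,t_0)$ for $0<t_0<t<T$.
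\end{lemma}

\begin{proof}
On a compact time interval, \eqref{rough harnack} and \eqref{interior} give $u+|\nabla_\Ho u|\le C_{u,x}e^{\Lambda d(x,\cdot)^2}$, with $\Lambda$ independent of $x$. Let $\chi_R$ be a $1$-Lipschitz cutoff between $B(x,R)$ and $B(x,R+1)$, and write $p=p_{t-\tau}(x,\cdot)$. Then
\[
\frac d{d\tau}\int\chi_R\,p\,u(\cdot,\tau)\,d\mu=\int\langle\nabla_\Ho\chi_R,\,u\nabla_\Ho p-p\nabla_\Ho u\rangle\,d\mu .
\]
If $t-t_0$ is small in terms of $\Lambda$, then by \eqref{gaussian} and \eqref{interior} the right side tends to $0$ as $R\to\infty$, uniformly in $\tau\in(t_0,t)$. This proves the claim for short time steps. The semigroup property gives the rest.
\end{proof}

\section{Curvature dimension and Li--Yau inequalities in step two}

In this section we assume (T). For a smooth function $f$ we write
\[
a=|\nabla_\Ho f|^2,\qquad b=|\nabla_\V f|^2,\qquad G^2=\sum_i|\nabla_{X_i}\nabla_\V f|^2,
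\]
\[
\Gamma_2^\Ho(f)=\tfrac12\Delta_\Ho a-\langle\nabla_\Ho f,\nabla_\Ho\Delta_\Ho f\rangle,\qquad
\Gamma_2^\V(f)=\tfrac12\Delta_\Ho b-\langle\nabla_\V f,\nabla_\V\Delta_\Ho f\rangle .
\]

\subsection{A reinforced curvature dimension inequality}

The proof of \eqref{CD intro} in \cite{BY1} uses all of $\nu G^2$ to complete a square. Most of this term can be kept.

\begin{proposition}\label{CD plus}
Let $N>n$ and $0\le\eta<1$. There are $\rho_1\in\mathbb R$ and $\kappa,\rho_3,\rho_4\ge0$ such that, for all smooth $f$ and all $\nu>0$,
\[
\Gamma_2^\Ho(f)+\nu\Gamma_2^\V(f)\ge\frac1N(\Delta_\Ho f)^2+\eta\nu G^2+\Big(\rho_1-\frac\kappa\nu\Big)a+\Big(\frac K4-\rho_3\nu-\rho_4\nu^2\Big)b .
\]
\end{proposition}

\begin{proof}
Let $S=|\HessH f|$. Under the tensor bounds in (T), the Bochner formulas \cite[Theorem 3.1]{BY1} read
\begin{align*}
\Gamma_2^\Ho(f)&=S^2+\tfrac14(J_{\nabla_\V f},J_{\nabla_\V f})_\Ho+2\sum_i\langle\nabla_{X_i}\nabla_\V f,\Tor(\nabla_\Ho f,X_i)\rangle+O(\sqrt a\,|\nabla f|),\\
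\Gamma_2^\V(f)&=G^2+2\sum_i\langle\nabla_{X_i}\nabla f,\Tor(\nabla_\V f,X_i)\rangle+O(\sqrt b\,|\nabla f|).
\end{align*}
By \eqref{hess}, $|\nabla_{X_i}\nabla f|\le G+S+C\sqrt b$. Hence
\begin{align*}
\Gamma_2^\Ho(f)+\nu\Gamma_2^\V(f)\ge{}&S^2+\nu G^2+\tfrac K4b-C\sqrt a\,(G+\sqrt a+\sqrt b)\\
&-C\nu\sqrt b\,(G+S+\sqrt a+\sqrt b).
\end{align*}
Choose $\eta'>0$ with $(1-\eta')/n>1/N$. With constants now depending on $N$ and $\eta$,
\begin{align*}
C(\sqrt a+\nu\sqrt b)G&\le(1-\eta)\nu G^2+C'(a/\nu+\nu b),\\
C\nu\sqrt b\,S&\le\eta'S^2+C'\nu^2b,\\
(1+\nu)\sqrt{ab}&\le(1+1/\nu)a+(\nu+\nu^2)b .
\end{align*}
Finally $(1-\eta')S^2\ge\frac{1-\eta'}n(\Delta_\Ho f+\mathrm Hf)^2\ge\frac1N(\Delta_\Ho f)^2-C'a$.
\end{proof}

\subsection{The Li--Yau inequality}

\begin{theorem}\label{thm step two}
Assume (T). There is $C$, depending only on $n,m$ and the constants in (T), such that every positive solution satisfies \eqref{step two intro} for all $0<\varepsilon\le1$.
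\end{theorem}

Let $f=\log u$ and $\Box=\partial_t-\Delta_\Ho-2\langle\nabla_\Ho f,\nabla_\Ho\,\cdot\,\rangle$. Set
\[
E=ta,\qquad Q=1+t^2b,\qquad\Psi=Q^{3/5},\qquad D=-t\Delta_\Ho f=t(a-\partial_tf),
\]
and, for $\varepsilon>0$ and $0<\delta\le1$,
\[
F=E+\delta\Psi-(1+\varepsilon)t\partial_tf=(1+\varepsilon)D-\varepsilon E+\delta\Psi .
\]

\begin{lemma}\label{evolution F}
There are $t_0\in(0,1]$ and $c,C>0$, independent of $\varepsilon$ and $\delta$, such that for $0<t\le t_0$
\[
t\Box F\le F-c(D^2+\Psi^{5/3})+C(1+E/\delta)^{5/3}.
\]
\end{lemma}

\begin{proof}
From $\partial_tf=\Delta_\Ho f+a$ and \eqref{hess} we get
\[
\Box\partial_tf=0,\qquad\Box a=-2\Gamma_2^\Ho(f),\qquad\Box b=-2\Gamma_2^\V(f)+4\langle\Tor(\nabla_\Ho f,\nabla_\V f),\nabla f\rangle .
\]
Let $\nu=\frac35\delta tQ^{-2/5}\le t$. Since $|\nabla_\Ho b|^2\le4bG^2$ and $t^2b\le Q$,
\[
\delta\Box\Psi=2\nu b+t\nu\Box b+\tfrac6{25}\delta Q^{-7/5}t^4|\nabla_\Ho b|^2\le2\nu b+t\nu\Box b+\tfrac85t\nu G^2 .
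\]
As $2t\nu b\le\frac65\delta\Psi$, it follows that
\[
t\Box F\le F+\Psi-2t^2\big(\Gamma_2^\Ho(f)+\nu\Gamma_2^\V(f)-\tfrac45\nu G^2\big)+Ct^2\nu(a\sqrt b+b\sqrt a).
\]
Apply Proposition \ref{CD plus} at each point, with $N=2n$ and $\eta=4/5$. If $t_0$ is so small that $\rho_3t_0+\rho_4t_0^2\le K/8$, we obtain
\[
t\Box F\le F+Q^{3/5}-\frac{D^2}n-\frac K4(Q-1)+C\Big(\frac E\delta Q^{2/5}+EQ^{1/10}+E^{1/2}Q^{3/5}\Big).
\]
By Young's inequality, the terms containing a fractional power of $Q$ add up to at most $\frac K8Q+C(1+E/\delta)^{5/3}$. Since $Q=\Psi^{5/3}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm step two}]
Suppose first that $u$ is smooth and positive up to $t=0$. We work on $M\times[0,t_1]$, with $t_1\le t_0$ and $t_1<T$.

By \eqref{CD intro} with $\nu=1$ and the localization lemma of \cite[Section 4.3]{BY1}, there is a smooth proper $W\ge1$ for which $\Delta_\Ho W$ and $|\nabla W|$ are bounded above. Let $\psi$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For large $R$, the function $\xi=\psi(W/R)$ has compact support, $|\nabla_\Ho\xi|\le1$ and $\Delta_\Ho\xi\ge-1$.

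We have $F=\delta\le1$ at $t=0$. If the maximum of $\xi^{12}F$ exceeds $1$, then at a point where it is attained,
\[
t>0,\qquad\partial_tF\ge0,\qquad\nabla_\Ho F=-12F\xi^{-1}\nabla_\Ho\xi,\qquad\Delta_\Ho F\le CF\xi^{-2}.
\]
With $\Lambda=F\xi^{-2}\ge1$, this gives $t\Box F\ge-C\Lambda(1+\sqrt E)$. Combine this with Lemma \ref{evolution F} and with $\Lambda\sqrt E\le E^{5/3}+\Lambda^{10/7}$. At that point we get
\begin{equation}\label{at max}
|D|\le C_1\big((E/\delta)^{5/6}+\Lambda^{5/7}\big),\qquad\Psi\le C_1\big(E/\delta+\Lambda^{6/7}\big),
\end{equation}
where $C_1$ is independent of $\varepsilon$ and $\delta$. We use \eqref{at max} twice.

First take $\delta=1$ and $\varepsilon=C_1+1$. At the maximum point,
\[
F\le CE^{5/6}-E+C\Lambda^{6/7}\le C\Lambda^{6/7},
\]
that is, $\xi^{12}F\le C$. Letting $R\to\infty$ gives $F\le C$ everywhere. Hence there is $C_2\ge1$ such that
\begin{equation}\label{first pass}
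\Psi\le C_2(E+|D|+1)\qquad\text{on }M\times[0,t_1].
\end{equation}

Now take $0<\varepsilon\le1$ and $\delta=\varepsilon/(2C_2)$. At the new maximum point, \eqref{first pass} and \eqref{at max} give
\[
F\le3|D|-\frac\varepsilon2E+1\le C(E/\varepsilon)^{5/6}-\frac\varepsilon2E+C\Lambda^{5/7}\le C\varepsilon^{-10}+C\Lambda^{5/7}.
\]
So $F\le C\varepsilon^{-10}+C\xi^{-5}$ there, and as before $F\le C\varepsilon^{-10}$ everywhere. Since $t\sqrt b\le\Psi^{5/6}\le\delta\Psi+\delta^{-5}$, we conclude that
\[
a+\sqrt b\le(1+\varepsilon)\partial_tf+C\varepsilon^{-10}/t,\qquad0<t\le t_1 .
\]
For a general solution and a general time $t$, move the origin of time to $t-\min(t/2,t_0)$.
\end{proof}

\section{Li--Yau and Hamilton inequalities in arbitrary step}

In this section we assume (G$_s$) and set
\[
\theta=6^{-s},\qquad\gamma=\frac1\theta-1,\qquad A_t(x,y)=1+\frac{d(x,y)^2}t .
\]

\begin{theorem}\label{thm main}
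There is $C$, depending only on $n,m,s$ and the constants in (G$_s$), with the following property. Let $u$ be a positive solution, $f=\log u$, $0<\varepsilon\le1$, and
\[
\mathcal E=\varepsilon\,\partial_tf+\frac C{\varepsilon^\gamma}\Big(1+\frac1t\Big).
\]
Then
\begin{equation}\label{three}
|\nabla_\Ho f|^2-\partial_tf\le\mathcal E,\qquad\HessH f\ge-\mathcal E\,g_\Ho,\qquad(J_{\nabla_\V f},J_{\nabla_\V f})_\Ho^{1/2}\le\mathcal E .
\end{equation}
If $M$ is compact or a Carnot group, then $1+1/t$ can be replaced by $1/t$, with $C$ depending on the structure.
\end{theorem}

We first prove \eqref{three} for the heat kernel, in three stages. The second derivatives of $\log p_t$ are at most of order $A_t/t$. The particular combinations in \eqref{three} are at most of order $A_t^{1-\theta}/t$. Finally, $\partial_t\log p_t$ is at least of order $A_t/t$ when $A_t$ is large.

\subsection{Logarithmic derivatives of the heat kernel}

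For the first horizontal derivative, the next bound is a consequence of the Li--Yau inequality of \cite{BY2}; see Corollary 4.6 there. Higher derivatives were studied away from abnormal minimizers in \cite{NS}. We need all orders at all points.

\begin{lemma}\label{log derivatives}
Let $0<t\le1$ and $y\in M$. In any normal chart, for $z\in\tilde B(0,r_0)$ and $j+|I|\ge1$,
\[
|\partial_t^jX^I\log p_t(\pi(\cdot),y)|(z)\le C_{j,I}\Big(\frac{A_t(\pi(z),y)}t\Big)^{j+|I|/2}.
\]
\end{lemma}

\begin{proof}
Write $x=\pi(z)$ and $A=A_t(x,y)$. By \eqref{gaussian} and doubling, there is $k_0\ge2$ such that
\[
e^{cd(x',y')^2/\tau}p_\tau(x',y')\le Cp_{k_0\tau}(x',y')\qquad\text{whenever }k_0\tau\le2 .
\]
Let $N=\lceil k_0A\rceil$, $\tau=2t/(2N-1)$ and $t'=N\tau=t+\tau/2$. Note that $k_0\tau\le t'\le4t/3$. Put $x_0=x$, $x_N=y$, and give $(x_1,\dots,x_{N-1})$ the probability density
\[
\frac1{p_{t'}(x,y)}\prod_{i=1}^Np_\tau(x_{i-1},x_i).
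\]
Let $\xi_i=d(x_{i-1},x_i)^2/\tau$. We have $p_{k_0t'}(x,y)\le\sup p_{t'}(x,\cdot)$. So Jensen's inequality and \eqref{gaussian} give
\[
\exp\Big(c\sum_i\mathbb E\xi_i\Big)\le C^N\frac{p_{k_0t'}(x,y)}{p_{t'}(x,y)}\le C^Ne^{CA}.
\]
As $A\le N$, some index $i$ has $\mathbb E\xi_i\le C_1$, and the event $\{\xi_i\le2C_1\}$ has probability at least $1/2$. On this event $p_\tau(x_{i-1},x_i)\le Cp_{\tau/2}(x_{i-1},x_i)$ by \eqref{gaussian}. Replacing this one factor and integrating, we find
\[
p_{t+\tau/2}(x,y)\le Cp_t(x,y).
\]
Let $r=r_0\sqrt\tau/2$. By \eqref{rough harnack}, the kernel with pole $y$ is at most $Cp_t(x,y)$ on $B(x,r)\times(t-r^2,t+r^2)$. Then \eqref{interior} bounds $|\partial_t^jX^Ip_t|/p_t$ at $z$ by $C_{j,I}r^{-2j-|I|}$, and $r^{-2}\le CA/t$. The derivatives of $\log p_t$ are weighted homogeneous polynomials in these quotients.
\end{proof}

\subsection{Descent along the brackets}

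We work in one normal chart. Let $R\ge1$ and $r>0$ satisfy $rR\le r_0$. We measure distances in units of $r$ and time in units of $r^2$, and put
\[
Y_i=rX_i,\qquad\beta_i=rb_i,\qquad L=\sum_i(Y_i^2+\beta_iY_i),\qquad\Cy_\rho=\tilde B(0,\rho)\times(-\rho,0].
\]
Each $\beta_i$ is $O(1/R)$ together with all its $Y$-derivatives. Let $u=e^f$ solve $\partial_tu=Lu$ near $\Cy_R$, and assume that
\begin{equation}\label{tame}
|\partial_t^jY^If|\le C_{j,I}\quad\text{on }\Cy_R,\qquad j+|I|\ge1 .
\end{equation}
The constants below may depend on the $C_{j,I}$, on the words involved and on the parameters $a,\lambda$, but not on $r$ or $R$. We write $O(R^{-a+0})$ for a quantity that is bounded by $C_{a'}R^{-a'}$ for every $a'<a$. In the next two lemmas we may assume that $R$ is large, since otherwise they follow from \eqref{tame}.

The first lemma turns smallness along longer brackets into almost convexity.

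\begin{lemma}\label{convexity}
Let $1\le k\le s$ and $a,\lambda\in(0,1]$. Assume that
\begin{equation}\label{induction}
Y_Jf=O(R^{-a+0})\quad\text{on }\Cy_{\lambda R}\qquad\text{for each word $J$ with }|J|>k .
\end{equation}
Let $Y=\sum_{|I|=k}e_IY_I$, with constants $|e_I|\le1$. Then the negative part of $Y^2f$ is $O(R^{-a/2+0})$ on $\Cy_{\lambda R/2}$.
\end{lemma}

\begin{proof}
Put $w=Yf$, $\zeta=Y^2f$, $W_i=[Y,Y_i]$ and $\Box=\partial_t-L-2\sum_i(Y_if)Y_i$. Applying $Y$ twice to $\partial_tf=Lf+\sum_i(Y_if)^2$ gives
\begin{align*}
\Box w&=h:=[Y,L]f+2\sum_i(Y_if)(W_if),\\
\Box\zeta&=2\sum_i(Y_iw)^2+Yh+[Y,L]w+2\sum_i\big((W_if)(Y_iw)+(Y_if)(W_iw)\big),
\end{align*}
where
\[
[Y,L]=\sum_i\big(2Y_iW_i+[W_i,Y_i]+\beta_iW_i+(Y\beta_i)Y_i\big).
\]
Let $W$ be $W_i$ or $[W_i,Y_i]$. By the Jacobi identity, $W$ and $[W,Y]$ are constant combinations of fields $Y_J$ with $|J|>k$. By \eqref{induction} and \eqref{interpolation}, the functions $Wf$ and $Ww=YWf+[W,Y]f$ are $O(R^{-a+0})$ on $\Cy_{\lambda R-1}$, and so are all their $Y$-derivatives. Fix $0<\sigma<1$. Since $a\le1$, we obtain
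\begin{equation}\label{bochner zeta}
\Box\zeta\ge2\sum_i(Y_iw)^2-\kappa\quad\text{on }\Cy_{\lambda R-1},\qquad\kappa=CR^{-\sigma a}.
\end{equation}

For $k\ge2$ the positive term in \eqref{bochner zeta} does not control $\zeta^2$ pointwise, but it does so after averaging. Let $M(\rho)=\sup_{\Cy_\rho}\max(-\zeta,0)$. This is nondecreasing in $\rho$, and bounded by \eqref{tame}. We may assume that $M(\lambda R/2)>0$. Let $\lambda R/2\le\rho\le\lambda R-4$ and $(z,t)\in\Cy_\rho$. On the closure of $\tilde B(z,2)\times[t-2,t]$, the function
\[
v(\cdot,t')=\zeta(\cdot,t')+M(\rho+3)+\kappa(t'-t+2)
\]
is nonnegative, and
\[
(\partial_t-L)(uv)=u\Box v\ge2u\sum_i(Y_iw)^2 .
\]
Let $P^B_\tau$ be the semigroup of $L$ killed outside $\tilde B(z,2)$. For $1\le\tau\le2$, Dynkin's formula gives
\[
(uv)(z,t)\ge P^B_\tau\big[(uv)(\cdot,t-\tau)\big](z)+2\int_0^\tau P^B_{\tau'}\Big[u\sum_i(Y_iw)^2(\cdot,t-\tau')\Big](z)\,d\tau' .
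\]
By \eqref{tame}, $u$ is comparable to $u(z,t)$ on this cylinder. With (L3) we deduce
\[
\int_1^2\avg_{\tilde B(z,1)}\Big(v+\sum_i(Y_iw)^2\Big)(\cdot,t-\tau)\,d\tau\le Cv(z,t).
\]
Choose $\tau$ for which the integrand is at most $Cv(z,t)$. Expanding the brackets in $Y$ shows that $\zeta=Yw$ is a linear combination of the functions $Y^I(Y_iw)$ with $|I|=k-1$. So \eqref{interpolation}, applied to $v$ and to the $Y_iw$, yields
\[
v(z,t-\tau)\le Cv(z,t)^\sigma,\qquad|\zeta(z,t-\tau)|\le Cv(z,t)^{\sigma/2}.
\]
Now $M(\rho+3)\le(v-\zeta)(z,t-\tau)$ and $v$ is bounded. With $q=2/\sigma$, this gives $M(\rho+3)^q\le C_1v(z,t)$. Taking the infimum over $(z,t)\in\Cy_\rho$, we arrive at the discrete Riccati inequality
\[
M(\rho+3)^q\le C_1\big(M(\rho+3)-M(\rho)+2\kappa\big).
\]
Let $M_j=M(\lambda R/2+3j)$. Either $M_0^q\le4C_1\kappa$, or $M_{j+1}^q\le2C_1(M_{j+1}-M_j)$ for all $0\le j\le cR$. In the second case
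\[
M_j^{1-q}-M_{j+1}^{1-q}\ge(q-1)\frac{M_{j+1}-M_j}{M_{j+1}^q}\ge\frac{q-1}{2C_1},
\]
and summation gives $M_0\le CR^{-1/(q-1)}\le CR^{-\sigma/2}$. In both cases $M_0\le CR^{-\sigma^2a/2}$, and $\sigma<1$ was arbitrary.
\end{proof}

The second lemma turns almost convexity back into smallness.

\begin{lemma}\label{descent}
If \eqref{induction} holds and $2\le k\le s$, then $Y_If=O(R^{-a/6+0})$ on $\Cy_{\lambda R/4}$ for $|I|=k$.
\end{lemma}

\begin{proof}
Let $(z,t)\in\Cy_{\lambda R/4}$, $\ell=R^{a/3}$ and $\varphi(b)=f(e^{bY_I}z,t)$ for $|b|\le\ell$. By (L2), the point $e^{bY_I}z$ is joined to $z$ by a horizontal curve of length at most $C\ell^{1/k}\le C\ell^{1/2}$. For large $R$ this curve stays in $\tilde B(0,\lambda R/2)$. Hence $|\varphi(\pm\ell)-\varphi(0)|\le C\ell^{1/2}$ by \eqref{tame}. Also $\varphi''\ge-\eta$ with $0\le\eta=O(R^{-a/2+0})$, by Lemma \ref{convexity}. Taylor's formula gives
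\[
\pm\ell\varphi'(0)\le C\ell^{1/2}+\eta\ell^2/2 .
\]
Therefore $|Y_If(z,t)|\le C\ell^{-1/2}+\eta\ell=O(R^{-a/6+0})$.
\end{proof}

We now return to the original units.

\begin{proposition}\label{gain}
Let $0<t\le1$, $x,y\in M$, $f=\log p_t(\cdot,y)$ and $A=A_t(x,y)$. Then the three inequalities \eqref{three} hold at $x$ with $\mathcal E$ replaced by $CA^{1-\theta}/t$.
\end{proposition}

\begin{proof}
Use the normal chart at $x$. At its center $\nabla X_i=0$. So there $\Tor(X_i,X_j)=-[X_i,X_j]$, and $\Hess f(X,X)=X^2f$ for every constant unit combination $X$ of the $X_i$. For bounded $A$ the proposition follows from Lemma \ref{log derivatives}.

For large $A$, take $r=\sqrt{t/A}$ and $R=r_0\sqrt A/2$, and let the rescaled time $0$ correspond to $t$. The points of $\Cy_R$ project to points $(x',t')$ with $d(x,x')\le\sqrt t$ and $t/2\le t'\le t$. There $A_{t'}(x',y)/t'\le Cr^{-2}$, so Lemma \ref{log derivatives} gives \eqref{tame}.

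If $|J|>s$, then $X_J=\sum_{|I|\le s}c_J^IX_I$ with bounded coefficients. Hence
\[
Y_Jf=\sum_{|I|\le s}r^{|J|-|I|}c^I_JY_If=O(1/R).
\]
This is \eqref{induction} with $k=s$ and $a=\lambda=1$. After $s-1$ applications of Lemma \ref{descent}, \eqref{induction} holds with $k=1$, $a=6\theta$ and $\lambda=4^{1-s}$. Lemma \ref{convexity} then bounds the negative part of $(rX)^2f$ by $O(R^{-3\theta+0})$. In particular, at $x$,
\[
X^2f\ge-Cr^{-2}R^{-2\theta},\qquad|[X_i,X_j]f|\le Cr^{-2}R^{-2\theta},
\]
and $r^{-2}R^{-2\theta}\le CA^{1-\theta}/t$. This proves the second and third inequalities. The first follows by taking the trace in \eqref{hess}, because $|\nabla_\Ho f|^2-\partial_tf=-\Delta_\Ho f$ and $|\mathrm Hf|\le C\sqrt{A/t}\le CA^{1-\theta}/t$.
\end{proof}

\subsection{From the heat kernel to positive solutions}

The next lower bound is derived in \cite[Lemma 4.5]{BY2} from a Li--Yau inequality. For completeness we deduce it from Proposition \ref{gain}, using bridge measures as is done in \cite[Section 4]{BY2}.

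\begin{lemma}\label{time derivative}
For $0<t\le1$ and $x,y\in M$, we have $t\,\partial_t\log p_t(x,y)\ge cA_t(x,y)-C$.
\end{lemma}

\begin{proof}
Let $A=A_t(x,y)$ and $u_\tau=p_\tau(\cdot,y)$. For $t/2\le\tau<t$, let $\mathbb E_\tau$ denote integration against the probability density $p_{t-\tau}(x,\cdot)u_\tau/p_t(x,y)$. By \eqref{gaussian},
\begin{equation}\label{moment}
\int e^{cd(x,\cdot)^2/t}p_{t-\tau}(x,\cdot)\,d\mu\le C,\qquad u_\tau\le e^{CA}p_t(x,y).
\end{equation}
Jensen's inequality gives $\mathbb E_\tau d(x,\cdot)^2\le CAt$, and hence $\mathbb E_\tau A_\tau(\cdot,y)\le CA$. By the semigroup property, $\mathbb E_\tau\partial_\tau\log u_\tau=\partial_t\log p_t(x,y)$. So Proposition \ref{gain} implies
\[
\mathbb E_\tau|\nabla_\Ho\log u_\tau|^2\le\partial_t\log p_t(x,y)+CA^{1-\theta}/t .
\]
The function $u_\tau\log u_\tau$ is bounded for $t/2\le\tau\le t$, and
\[
(\Delta_\Ho-\partial_\tau)(u_\tau\log u_\tau)=u_\tau|\nabla_\Ho\log u_\tau|^2\ge0 .
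\]
Since the diffusion does not explode, the stopped It\^o formula and monotone convergence give
\[
\mathbb E_{t/2}\log\frac{u_{t/2}}{p_t(x,y)}=\int_{t/2}^t\mathbb E_\tau|\nabla_\Ho\log u_\tau|^2d\tau\le\frac t2\partial_t\log p_t(x,y)+CA^{1-\theta}.
\]
The left side is the relative entropy of $\mathbb E_{t/2}$ with respect to $p_{t/2}(x,\cdot)\mu$. By the entropy inequality and \eqref{moment}, it is at least $c\,\mathbb E_{t/2}d(x,\cdot)^2/t-C$.

The measure $\mathbb E_{t/2}$ is symmetric in $x$ and $y$. Exchange the two points, add the resulting inequalities, and use $d(x,\cdot)^2+d(y,\cdot)^2\ge d(x,y)^2/2$. This gives $t\partial_t\log p_t(x,y)\ge cA-CA^{1-\theta}$, which implies the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
By Young's inequality and Lemma \ref{time derivative}, for $t\le1$,
\[
CA_t^{1-\theta}\le c\,\varepsilon A_t+C'\varepsilon^{-\gamma}\le\varepsilon t\,\partial_t\log p_t+C''\varepsilon^{-\gamma}.
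\]
Let $p=p_t(\cdot,y)$ and $\Lambda p=\varepsilon\partial_tp+C''\varepsilon^{-\gamma}p/t$. For unit vectors $X\in\Ho$, Proposition \ref{gain} now gives
\[
\frac{|\nabla_\Ho p|^2}p-\partial_tp\le\Lambda p,\qquad\frac{(Xp)^2}p-\Hess p(X,X)\le\Lambda p,\qquad(J_{\nabla_\V p},J_{\nabla_\V p})^{1/2}_\Ho\le\Lambda p .
\]
The left sides are convex and positively homogeneous of degree one in the jet of $p$, and $\Lambda$ is linear. So the same inequalities hold for $P_t\varphi$, $t\le1$, whenever $\varphi\ge0$ is continuous, compactly supported and not identically zero.

Given $u$ and $t$, let $t_0=t-\min(t,1)/2$ and let such functions $\varphi$ increase to $u(\cdot,t_0)$. By Lemma \ref{representation}, the solutions $P_\tau\varphi$ increase to $u(\cdot,t_0+\tau)$. By Dini's theorem and \eqref{interior}, all derivatives converge locally uniformly. This proves \eqref{three}.

On a Carnot group, $\nabla_{X_i}X_j=0$ for a left invariant horizontal frame. Hence all terms of \eqref{three} that involve $f$ are homogeneous of degree two under parabolic dilations, and rescaling $u$ removes the term $1$ from $1+1/t$. On a compact manifold and for $t\ge1$, the kernel is bounded below, and its derivatives decay exponentially because of the spectral gap. The kernel inequalities then hold for all $t>0$, and we can take $t_0=t/2$.
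\end{proof}

\section{Applications}

\subsection{Harnack inequality and Gaussian lower bound}

\begin{corollary}\label{harnack}
Assume (T) and let $\gamma=10$, or assume (G$_s$) and let $\gamma=6^s-1$. For every positive solution, $0<\varepsilon\le1$ and $0<t_1<t_2<T$,
\[
u(x,t_1)\le u(y,t_2)\Big(\frac{t_2}{t_1}\Big)^{C\varepsilon^{-\gamma}}\exp\Big(\frac{(1+\varepsilon)d(x,y)^2}{4(t_2-t_1)}+C\varepsilon^{-\gamma}(t_2-t_1)\Big).
\]
\end{corollary}

\begin{proof}
We integrate as in \cite{LY}. Along a horizontal curve $x_\tau$ of speed $v$, Theorem \ref{thm step two} or Theorem \ref{thm main} gives
\begin{equation}\label{along}
\frac d{d\tau}\log u(x_\tau,\tau)\ge-\frac{1+\varepsilon}4v^2-C\varepsilon^{-\gamma}\Big(1+\frac1\tau\Big).
\end{equation}
Take a minimizing geodesic from $x$ to $y$, parametrized by $[t_1,t_2]$.
\end{proof}

\begin{corollary}\label{lower bound}
Assume (G$_s$). For $0<t\le1$ and $x,y\in M$,
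\[
p_t(x,y)\ge\frac1{V(x,\sqrt t)}\exp\Big(-\frac{d(x,y)^2}{4t}-CA_t(x,y)^{1-\theta}\Big),\qquad\theta=6^{-s}.
\]
\end{corollary}

\begin{proof}
By \eqref{gaussian} we may assume $A=A_t(x,y)\ge2$. Parametrize a minimizing geodesic from $x$ to $y$ by $[t/A,t]$. Its speed satisfies $v^2(t-t/A)=A$, so $v^2\le2A/t$. Apply \eqref{along} to $p_\tau(x,\cdot)$, choosing $\varepsilon=(A\tau/t)^{-\theta}\le1$ at time $\tau$. Since $\gamma\theta=1-\theta$, integration gives
\[
\log p_t(x,y)\ge\log p_{t/A}(x,x)-A/4-CA^{1-\theta}.
\]
Finally $p_{t/A}(x,x)\ge c/V(x,\sqrt t)$ by \eqref{gaussian}.
\end{proof}

\subsection{The admissible coefficients}

The Engel group is the Carnot group of step three on $\mathbb R^4$ with horizontal frame
\[
X_1=\partial_x,\qquad X_2=\partial_y+x\partial_w+x^2\partial_z .
\]
Borza and Rizzi \cite{BR} showed that it satisfies no measure contraction property, which suggests that $\varepsilon=0$ should be impossible. We prove a quantitative statement directly. The mechanism is a drift that pushes one coordinate in a single direction, as in the examples of Ben Arous and L\'eandre \cite{BL}.

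\begin{theorem}\label{engel}
There are $c>0$ and $\varepsilon_0\in(0,1)$ with the following property. Let $0\le\varepsilon\le\varepsilon_0$ and $\Lambda\ge0$, and suppose that all positive solutions on the Engel group satisfy
\[
|\nabla_\Ho\log u|^2\le(1+\varepsilon)\partial_t\log u+\Lambda(1+1/t).
\]
Then $\varepsilon>0$ and $\Lambda\ge\dfrac c{\varepsilon\log(1/\varepsilon)}$.
\end{theorem}

\begin{proof}
By dilation, the inequality holds with $\Lambda/t$ in place of $\Lambda(1+1/t)$. Consider the positive solution
\[
u=P_t(e^y\mathbf 1_{\{z\le0\}})\le e^{y+t}.
\]
The diffusion generated by $X_1^2+X_2^2$ satisfies $dx=\sqrt2\,dB$, $dy=\sqrt2\,dB'$ and $dz=x^2dy$, with independent Brownian motions $B,B'$. By the Cameron--Martin formula, on the line $x=w=z=0$ we have
\[
u=e^{y+t}\phi(t),\qquad\phi(t)=\mathbb P\Big(\int_0^tB_\tau^2\,(2\,d\tau+\sqrt2\,dB'_\tau)\le0\Big).
\]
On this line $X_2\log u=1$ and $\partial_t\log u=1+\phi'/\phi$. The hypothesis therefore gives $\phi'/\phi\ge-\varepsilon-\Lambda/t$, so
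\begin{equation}\label{phi lower}
\phi(t)\ge\phi(1)e^{-\varepsilon t}t^{-\Lambda},\qquad t\ge1 .
\end{equation}

We now bound $\phi$ from above. Conditionally on $B$, the stochastic integral is Gaussian. The Gaussian tail bound and Brownian scaling give
\[
\phi(t)\le\mathbb Ee^{-tZ},\qquad Z=\frac{(\int_0^1B^2)^2}{\int_0^1B^4}\ge\frac1{S^2}\int_0^1B^2,\qquad S=\max_{[0,1]}|B| .
\]
Suppose that $Z\le\eta\le1/5$.

If $S\le1$, then $\int_0^1B^2\le\eta$. This event has probability at most $\sqrt2e^{-1/(8\eta)}$, by the identity $\mathbb E\exp(-\frac{\lambda^2}2\int_0^1B^2)=(\cosh\lambda)^{-1/2}$ with $\lambda=1/(2\eta)$.

If $S>1$, take a subinterval of $[0,1]$ of length $5\eta$ on which $|B|$ reaches $S$. Since $\int_0^1B^2\le\eta S^2$, the function $|B|$ must drop below $S/2$ on it. So $B$ oscillates by more than $1/2$ on an interval of length $5\eta$. By the reflection principle and a union bound, this has probability at most $C\eta^{-1}e^{-c/\eta}$.

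Thus $\mathbb P(Z\le\eta)\le Ce^{-c/\eta}$. Taking $\eta=t^{-1/2}$, we find $\phi(t)\le Ce^{-c_1\sqrt t}$ for some $c_1>0$. Comparison with \eqref{phi lower} yields
\[
\Lambda\log t\ge c_1\sqrt t-\varepsilon t-C,\qquad t\ge1 .
\]
For $\varepsilon=0$ this fails when $t$ is large. For small $\varepsilon>0$, take $t=(c_1/2\varepsilon)^2$.
\end{proof}

\begin{remark}
The value $\varepsilon=0$ is also excluded under (T). Rizzi and Zhang \cite{RZ} construct a smooth periodic function $h$ such that, for the frame
\[
\partial_x+(z+h(y))\partial_w,\qquad\partial_y,\qquad\partial_z
\]
on $\mathbb R^4$, the function $\Delta_\Ho d(0,\cdot)^2$ is unbounded above on the set where $d(0,\cdot)^2$ is smooth. With $\partial_w$ as unit vertical field, this structure satisfies (T) and (G$_2$). A Li--Yau inequality with coefficient $1$ would give $\Delta_\Ho(-4t\log p_t(0,\cdot))\le C$ for $t\le1$. But $-4t\log p_t(0,\cdot)\to d(0,\cdot)^2$ locally uniformly, by Corollary \ref{lower bound} and the Gaussian upper bound with exponent $d^2/(4+\eta)t$, $\eta>0$ \cite[Theorem A]{BY2}. Hence $\Delta_\Ho d(0,\cdot)^2\le C$ in the sense of distributions, a contradiction.
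\end{remark}

\section{General H\"ormander operators}

The integrability of $\V$ was never used. The results of \cite{BY1} quoted above hold for any orthogonal splitting \cite[Section 5]{BY1}, and therefore so do Theorems \ref{thm step two} and \ref{thm main}. In particular, every $\alpha>1$ is admissible in \eqref{LY intro} for the left invariant sub-Laplacians on connected Lie groups considered in \cite{BY2}. The term $1$ in $1+1/t$ cannot always be dropped, even for groups of polynomial growth: \cite[Example 8.16]{BY2} gives a sub-Laplacian on $\mathbb R^n\rtimes\mathrm{SO}(n)$ for which a scale invariant inequality requires $\alpha\ge n$.

The proof of Theorem \ref{thm main} does not use the linear independence of the $X_i$ either. Let $X_1,\dots,X_n$ be smooth vector fields on a closed connected manifold with a smooth positive measure, and suppose that their brackets of length at most $s$ span every tangent space. Let $L=-\sum_iX_i^*X_i$. Then (L1)--(L3) hold uniformly in a finite atlas, and Section 4 applies with the given fields in place of the synchronous frames. For positive solutions $u=e^f$ of $\partial_tu=Lu$ and unit vectors $e\in\mathbb R^n$, each of the quantities
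\[
\sum_i(X_if)^2-\partial_tf,\qquad-\Big(\sum_ie_iX_i\Big)^2f,\qquad|[X_i,X_j]f|
\]
is therefore at most $\varepsilon\,\partial_tf+C\varepsilon^{1-6^s}/t$, for all $t>0$ and $0<\varepsilon\le1$. This includes operators of variable rank, such as those of Grushin type.

\end{document}
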